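# The boson sector of the Standard Model as an exact reduction of eleven-dimensional metric gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local, generally covariant action for the eleven-dimensional metric alone is constructed whose reduction on $S^3\times\mathbb{CP}^2$ is exactly the boson sector of the Standard Model coupled to Einstein gravity. Every four-dimensional solution whose fields are small on the compactification scale lifts to an exact eleven-dimensional solution. The full Kaluza–Klein spectrum of the electroweak vacuum has no ghosts or tachyons, and its only light particles are the graviton and the Standard Model bosons. The action contains higher derivatives and is designed for this purpose; the couplings are its inputs.

## I. Introduction

The Standard Model (SM) postulates its gauge fields and its Higgs doublet. Kaluza–Klein theory suggests that both could be parts of a multidimensional metric. A complete classical realization of this idea must meet three conditions. The four-dimensional fields must solve the multidimensional equations, the vacuum must be stable against all modes, and the remaining components of the metric must be heavy.

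Bolokhov, Bronnikov and Rubin [1] identified the Higgs doublet with off-diagonal metric components in ten-dimensional $R+\eta R^2$ gravity. By inserting an ansatz into the action, they recovered the electroweak boson Lagrangian in a first approximation. Their model has a timelike extra direction and further scalar and vector fields, and the equations of the omitted components are not examined. Grobov and Rubin [2] developed this approach and found Higgs self-couplings that differ from those of the SM.

Baptista obtained a doublet and the full SM gauge algebra from left-invariant metrics on $SU(3)$, leaving stabilization open [3,4]. His recent paper [5] adds two form fields and finds exact vacua with the SM symmetry. It gives numerical evidence of stability against left-invariant deformations and does not break the electroweak symmetry. In pure Lovelock gravity, Ohashi [6] found Minkowski vacua that are healthy in the sector of the graviton and the size modulus.

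A separate obstacle is consistency. On a coset space, the gauge fields of the isometry group normally act as sources for massive modes, so four-dimensional solutions do not lift [7,8]. The well-known exceptions use form fields [8,9]. Manton's reduction to the electroweak bosons [10] starts from a Yang–Mills field. Hélein [11] obtains the exact Einstein–Yang–Mills equations on a space of dimension $4+\dim\mathfrak g$, with Lagrange multiplier fields.

In the present paper all three conditions are met, with colour included and with no field other than the metric. There are seven extra dimensions, all spacelike. By Witten's argument [12], this is the least number in which $SU(3)\times SU(2)\times U(1)$ can act by isometries. To our knowledge, no earlier purely metric model has these properties.

The method is to recover the gauge connection and the doublet locally from the curvature. It borrows Cartan connections and their associated bundles [13,14], and the idea of Ne'eman and Regge [15] that the unwanted components of a curvature should vanish dynamically. Fermions are not considered.

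## II. Statement of the problem. The eleven-dimensional metric

### A. Preliminaries

The signature is $(-,+,\dots,+)$. Greek indices are four-dimensional, and $a,b,\dots$ refer to the extra space $K=S^3\times\mathbb{CP}^2$. The compactification length $\ell$ is arbitrary and is set equal to 1.

Let $\gamma=\gamma_3+\gamma_4$. Here $\gamma_3$ is the metric of the unit sphere $|z|=1$ in $\mathbb C^2$, and $\gamma_4$ is three times the Fubini–Study metric of holomorphic sectional curvature 4. Then $\mathrm{Ric}(\gamma)=2\gamma$, and the scalar curvature is 14. Angle brackets denote the mean over $(K,\gamma)$. The algebra $\mathfrak g=\mathfrak{su}(3)\oplus\mathfrak u(2)$ acts on $K$ by Killing fields and preserves the Hopf vector $n=iz$.

To $H\in\mathbb C^2$ we assign the extra-space metric
$$
\bar G(H)=\gamma_3+\tfrac12\,n^\flat\otimes n^\flat+e^{2\sigma}\gamma_4,\qquad \sigma=\mathrm{Re}\,(H^\dagger z). \tag{1}
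$$
Thus the doublet describes how the size of $\mathbb{CP}^2$ varies over a squashed three-sphere. Four-dimensional fields $g_{\mu\nu}$, $A_\mu\in\mathfrak g$ and $H$ define an eleven-dimensional metric $G$ by
$$
ds^2=g_{\mu\nu}dx^\mu dx^\nu+\bar G_{ab}(H(x))\,(dy^a+A^a_\mu dx^\mu)(dy^b+A^b_\nu dx^\nu), \tag{2}
$$
where $A^a_\mu$ is the Killing field generated by $A_\mu$. We call the fields *small* if at each point, in some Lorentz frame, $H$, $DH$, $DDH$, $F$, $DF$ and the Riemann tensor of $g_{\mu\nu}$ are below a fixed number $\varepsilon>0$.

The target theory is
$$
S_{\rm SM}=\int d^4x\sqrt{-g}\,\Big[\tfrac12M^2R-\tfrac14(F_{\mu\nu},F^{\mu\nu})-|D_\mu H|^2-V(H)\Big],\qquad V=\lambda\big(|H|^2-\tfrac12v^2\big)^2. \tag{3}
$$
The invariant product $(\cdot,\cdot)$ on $\mathfrak g$ carries the weights $g_s^{-2},g^{-2},g'^{-2}$, and $H$ has hypercharge $1/2$.

**Main result.** *Let $M,g_s,g,g',\lambda$ be any positive numbers and let $v>0$ be small enough. For sufficiently large $\beta$, the local, generally covariant action $S[G]$ of Eq. (12) has the following properties.*

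**(A)** *For small fields, the metric (2) solves all eleven-dimensional equations if and only if $(g_{\mu\nu},A_\mu,H)$ solves the equations of (3).*

**(B)** *About the vacuum $g_{\mu\nu}=\eta_{\mu\nu}$, $A_\mu=0$, $|H|^2=v^2/2$, the complete quadratic action describes a discrete set of spin-2, spin-1 and spin-0 fields, with no ghosts or tachyons. The graviton, eight gluons and the photon are massless, and*
$$
m_W^2=\tfrac14g^2v^2,\qquad m_Z^2=\tfrac14(g^2+g'^2)v^2,\qquad m_h^2=2\lambda v^2. \tag{4}
$$
*Every other mode has mass at least $c/\ell$, where $c>0$ depends only on the gauge couplings.*

### B. Why the scalar curvature is not enough

An action $f(R)$, as used in [1,2], cannot do this. The reason is a weighted form of Bochner's argument [16].

Consider a $D$-dimensional solution $e^{2w(y)}(\eta+\hat g(y))$ with $f'>0$ and a compact Riemannian extra space. The field equations say that $f'R_{AB}-\nabla_A\nabla_Bf'$ is proportional to the metric. Write them in terms of $\eta+\hat g$. The $\mu\nu$ components show that the coefficient of the metric vanishes.

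Let $\xi$ be an internal Killing field of the solution, so that it preserves $w$, $f'$ and $\hat g$. Contracting the remaining equations with $\xi$ gives
$$
\hat R_{ab}\xi^a\xi^b=\xi^a\xi^b\nabla_a\nabla_b\psi=\tfrac12\nabla|\xi|^2\cdot\nabla\psi,\qquad \psi=(D-2)w+\ln f'.
$$
The identity $\frac12\Delta|\xi|^2=|\nabla\xi|^2-\hat R_{ab}\xi^a\xi^b$ then becomes
$$
\tfrac12\,\mathrm{div}\big(e^\psi\nabla|\xi|^2\big)=e^\psi|\nabla\xi|^2 .
$$
Integration gives $\nabla\xi=0$, and parallel fields commute. Such a vacuum therefore has no non-Abelian Kaluza–Klein symmetry, and other curvature invariants are needed.

### C. Singling out the extra-space structure from the curvature

Let $R^0$ be the curvature tensor of the product of Minkowski space and $(K,\bar G(0))$. For any metric $G$ whose curvature is close to $R^0$ in some orthonormal frame, we make four definitions at each point. We always use the branch that is continuous from $R^0$.

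1. Restrict the Riemann tensor to a spacelike 4-plane, and let $W$ be the Weyl part of this four-dimensional curvature tensor. Define $Q$ as the critical plane of $|W|^2$ near the $\mathbb{CP}^2$ directions.

2. Among the 3-planes orthogonal to $Q$, define $P$ as the critical plane of $\sum_{i,j}R_{ijij}$ near the $S^3$ directions. The sum runs over an orthonormal basis of the plane.

3. Put $\sigma=-\frac14\ln(|W|^2/|W_0|^2)$, where $W_0$ is the Weyl tensor of $\gamma_4$. Let $J$ be the complex structure on $Q$ given by the eigenform of $W$ with the largest eigenvalue.

4. The Ricci tensor of the curvature restricted to $P$ has eigenvalues near $(1,1,3)$. Let $\hat n$ be the unit eigenvector of the largest, and put $n=\sqrt{3/2}\,\hat n$.

To see that the critical planes exist, tilt an orthonormal basis by normal vectors $u_a$:
$$
E_a\to E_a+u_a-\tfrac12(u_a\cdot u_b)E_b .
$$
At $R^0$ the first variations vanish. In four dimensions $W_{acde}W_{bcde}=\frac14|W|^2\delta_{ab}$, so the second-order changes of the two functions are
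$$
-|W|^2\sum_a u_a\cdot u_a\qquad\text{and}\qquad -2R_{ij}\,u_i\cdot u_j .
$$
Both forms are nondegenerate. By the implicit function theorem, $Q$ and $P$ are locally unique analytic functions of the Riemann tensor. The eigenvalues in steps 3 and 4 are simple, so $\sigma$, $\pm J$ and $\pm n$ are analytic too.

We call $P\oplus Q$ *vertical* and its orthogonal complement *horizontal*. Define an auxiliary metric $\hat G$ that equals $G$ on horizontal vectors, keeps the splitting orthogonal, and has vertical part
$$
\gamma=\big(G|_P-\tfrac13\hat n^\flat\otimes\hat n^\flat\big)+e^{-2\sigma}G|_Q . \tag{5}
$$
Here $\hat n^\flat=G(\hat n,\cdot)$. From now on, indices refer to $\hat G$.

**On the metric (2) with small fields, these definitions return exactly the objects of Sec. II A.** The curvature of (2) is then close to $R^0$, so it is enough to check that the true tangent planes are critical.

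The flows of the horizontal fields $\partial_\mu-A^a_\mu\partial_a$, and of vector fields on $S^3$, change the metric of a $\mathbb{CP}^2$ leaf only by a factor. These leaves are therefore totally umbilic. By the Codazzi equation, the components $R_{Nabc}$ with one normal index are pure traces. They drop out of the first variation of $|W|^2$, so the tangent plane is critical. The Gauss correction to the restricted curvature has constant-curvature form. Hence $W$ is the Weyl tensor of $e^{2\sigma}\gamma_4$, which gives the correct $\sigma$ and $J$.

The horizontal flows and the flows along $\mathbb{CP}^2$ preserve the metric of the $S^3$ leaves, which are therefore totally geodesic. Their tangent planes are critical by the Codazzi equation. The restricted curvature is that of the squashed sphere in (1), with Ricci eigenvalue 3 along $n$ and 1 across it.

Consequently, on (2) the metric $\hat G$ is the ordinary Kaluza–Klein metric with totally geodesic fibres $(K,\gamma)$.

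## III. A transition to composite variables of the SM

Let $\theta=\theta^nn+\theta^\perp+\theta^Q$ be the projection onto the vertical space, where $\theta^\perp$ takes values in $n^\perp\subset P$. Extend $J$ to $n^\perp$ as the quarter-turn with $dn^\flat(Y,JY)>0$. Put
$$
(U,Y)_{\mathbb C}=\gamma(U,Y)+i\gamma(JU,Y).
$$
Let $\nabla$ be the Levi-Civita connection of $\hat G$, projected onto the relevant subbundle. On the complex bundle $Q$ we use its $J$-linear part.

On the Hermitian bundles $\mathbb C\oplus n^\perp$ and $\mathbb C\oplus Q$, of ranks 2 and 3, define
$$
\begin{aligned}
\mathbf D(\alpha,Y)&=\big(d\alpha+i\theta^n\alpha-(\theta^\perp,Y)_{\mathbb C},\ \nabla Y+\alpha\theta^\perp\big),\\
\mathbf D(\alpha,Y)&=\big(d\alpha-\tfrac13(\theta^Q,Y)_{\mathbb C},\ \nabla Y+\alpha\theta^Q\big),
\end{aligned} \tag{6}
$$
respectively. The norm on the second bundle is $|\alpha|^2+\frac13|Y|^2$, and only the traceless part of its connection is retained. Together these give a $\mathfrak g$-connection $\mathbf A$ with curvature $\mathbf F$. The composite doublet is the section
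$$
\mathbf H=\big(\sigma+i\,n(\sigma),\ \mathrm{grad}^\perp\sigma\big) \tag{7}
$$
of the first bundle. Reversing the sign of $n$, or of $J$ on $Q$, conjugates the corresponding fields and will not affect the action.

On the metric (2), identify $(\alpha,Y)$ with $\alpha z+Y\in\mathbb C^2$. We have $Dz=dz+Az=i\theta^nz+\theta^\perp$. Splitting $D(\alpha z+Y)$ along and across $z$ gives the first line of (6), and (7) gives $\mathbf H=H$.

For colour, let $L$ be the tautological line over $\mathbb{CP}^2$. Then $\mathbb C\oplus T\mathbb{CP}^2=\mathbb C^3\otimes L^*$, and the same splitting gives the second line of (6). The factor $L^*$ affects only the discarded trace. **Thus on (2), $\mathbf A$ and $\mathbf H$ are the pull-backs of $A$ and $H$.**

Let $E_\mu,E_a$ be horizontal and vertical orthonormal frames. In frames adapted to $n$ and $J$, Eq. (6) has the Cartan form
$$
\mathbf A=(\mathfrak h\text{-valued part})+\theta,\qquad \mathfrak g=\mathfrak h\oplus\mathfrak m .
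$$
Here $\mathfrak h=\mathfrak u(1)\oplus\mathfrak u(2)$ rotates $n^\perp$ and $Q$, and $\mathfrak m$ is identified with the vertical space. Since $\theta(E_\mu)=0$, for every metric we have
$$
\mathbf F^{\mathfrak m}_{\mu\nu}=\Omega_{\mu\nu}:=-\theta([E_\mu,E_\nu]),\qquad
\mathbf F^{\mathfrak m}_{\mu a}=(\mathcal L_{E_\mu}\theta)(E_a)+\text{an }\mathfrak h\text{-rotation of }E_a . \tag{8}
$$
On (2), $\Omega_{\mu\nu}$ is the Killing field generated by $F_{\mu\nu}$.

Gravity is treated similarly. Let $\vartheta^\mu$ be the horizontal coframe. There is a unique Lorentz connection $\omega$ whose torsion $T^\mu=d\vartheta^\mu+\omega^\mu{}_\nu\wedge\vartheta^\nu$ satisfies two conditions: $T^\mu(E_\nu,E_\rho)=0$, and $L_{a\mu\nu}:=T_\mu(E_a,E_\nu)$ is symmetric. Write
$$
\tau^\mu_{ab}=T^\mu(E_a,E_b),\qquad L_a=L_{a\mu}{}^\mu ,
$$
and let $\mathbf R^{\mu\nu}$ be the curvature of $\omega$. On (2), $\omega$ is the pulled-back spin connection and $L_{a\mu\nu}=\tau^\mu_{ab}=0$. The symbol $\mathbf D$ will include $\omega$ and $\nabla$ when it acts on indices.

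The following tensors vanish on every metric (2):
$$
\Phi_0=(\mathbf F_{ab},\ \mathbf D_a\mathbf H),\qquad
\Phi_\mu=(\mathbf F_{\mu a},\ \tau_{\mu ab},\ \mathbf D_a\mathbf D_\mu\mathbf H),\qquad
\Phi_{\mu\nu}=\mathbf D_\mu\Phi_\nu-\mathbf D_\nu\Phi_\mu . \tag{9}
$$

## IV. The Lagrangian and exactness of the reduction

Writing (3) in composite variables would not be enough, because the four-dimensional fields would source heavy modes. Two corrections remove all these sources. The first is
$$
\mathbf F'_{\mu\nu}=\mathbf F_{\mu\nu}-\tfrac14\,\nabla^a\Omega^b_{\mu\nu}\,\mathbf F_{ab},\qquad
\mathbf R'=\mathbf R^{\mu\nu}{}_{\mu\nu}-\tfrac14\,\nabla^a\Omega^b_{\mu\nu}\,\mathbf R^{\mu\nu}{}_{ab}. \tag{10}
$$
The second is a weight $1+X$, where
$$
X=\tfrac14\big(\hat R^{ab}{}_{ab}-14\big) \tag{11}
$$
and $\hat R$ is the Riemann tensor of $\hat G$. The action is
$$
\begin{aligned}
S[G]=\frac1{\mathrm{Vol}(K,\gamma)}\int d^{11}Z\sqrt{-\hat G}\,\Big\{&(1+X)\Big[\tfrac12M^2\mathbf R'-\tfrac14(\mathbf F'_{\mu\nu},\mathbf F'^{\mu\nu})-|\mathbf D_\mu\mathbf H|^2-V(\mathbf H)\Big]\\
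&+\tfrac12M^2\big(L_aL^a-L_{a\mu\nu}L^{a\mu\nu}\big)-\beta\,U\Big\},
\end{aligned} \tag{12}
$$
$$
U=\sum_{j=0}^5|\mathbf D^j\Phi_0|^2+\sum_{j=0}^1\mathbf D^j\Phi_\mu\cdot\mathbf D^j\Phi^\mu+\Phi_{\mu\nu}\cdot\Phi^{\mu\nu}.
$$
Here $\mathbf D^j$ denotes $j$ vertical derivatives, and the prefactor is the constant volume of the metric of Sec. II A. The Lagrangian is an analytic covariant function of $G$, its Riemann tensor and finitely many derivatives of that tensor. No fibration is assumed.

We now prove (A). Take an arbitrary variation of $G$ about a metric (2), with compact support in $x$. The second line of (12) is quadratic in tensors that vanish on (2), so it does not contribute.

For the first line, choose adapted frames for the varied metric, and use the gauge in which the unvaried connections are pulled back from four dimensions. Then $\delta\mathbf A$, $\delta\omega$ and $\delta\mathbf H$ have values in fixed vector spaces and can be averaged over $K$. Their explicit dependence on $\delta G$ will not be needed. There are three kinds of terms.

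*Variation of the frames.* On (2), each of $\mathbf F$, $\mathbf R^{\mu\nu}$ and $\mathbf D\mathbf H$ vanishes when any argument is vertical. Hence only $\epsilon^\nu{}_\mu=\delta\vartheta^\nu(E_\mu)$ contributes. It enters as a variation of the four-dimensional tetrad.

*Variation of the connections.* At fixed frames,
$$
\delta\mathbf F_{\mu\nu}=\mathbf D_\mu\delta\mathbf A_\nu-\mathbf D_\nu\delta\mathbf A_\mu+\Omega^a_{\mu\nu}\,\delta\mathbf A_a,\qquad
\delta\mathbf F_{ab}=\nabla_a\delta\mathbf A_b-\nabla_b\delta\mathbf A_a .
$$
The term with $\Omega$ is a source for heavy modes. However, any Killing field $\Omega$ of $\gamma$ obeys $\nabla^2\Omega=-2\Omega$. For every one-form $\alpha$, integration by parts therefore gives
$$
\big\langle\nabla^a\Omega^b\,(\nabla_a\alpha_b-\nabla_b\alpha_a)\big\rangle=4\langle\Omega^a\alpha_a\rangle . \tag{13}
$$
So the correction (10) cancels this term in the mean. Killing fields have zero divergence, so averaging commutes with $\mathbf D_\mu$. We obtain
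$$
\langle\delta\mathbf F'_{\mu\nu}\rangle=D_\mu\langle\delta\mathbf A_\nu\rangle-D_\nu\langle\delta\mathbf A_\mu\rangle .
$$
The same calculation applies to $\omega$. Also,
$$
\langle\delta(\mathbf D_\mu\mathbf H)\rangle=D_\mu\langle\delta\mathbf H\rangle+\langle\delta\mathbf A_\mu\rangle H .
$$

*Variation of the weight.* We have $\delta\ln\sqrt{-\hat G}=\epsilon^\mu{}_\mu+\frac12\mathrm{tr}\,\delta\gamma$, where $\delta\gamma$ is $\delta\hat G$ restricted to the fibres. The fibres of $\hat G$ are totally geodesic. By the Codazzi equation, tilting the vertical plane does not change $X$ at first order. By the Gauss equation, $4\delta X$ is the variation of the intrinsic scalar curvature:
$$
4\,\delta X=\nabla^a\nabla^b\delta\gamma_{ab}-\Delta\,\mathrm{tr}\,\delta\gamma-2\,\mathrm{tr}\,\delta\gamma .
$$
Therefore
$$
\big\langle\delta X+\tfrac12\mathrm{tr}\,\delta\gamma\big\rangle=0 . \tag{14}
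$$

All these variations are multiplied by coefficients that depend only on $x$. It follows that $\delta S$ equals the variation of (3), in tetrad and spin-connection form, under the four-dimensional variations
$$
\langle\epsilon^\nu{}_\mu\rangle,\qquad\langle\delta\omega_\mu\rangle,\qquad\langle\delta\mathbf A_\mu\rangle,\qquad\langle\delta\mathbf H\rangle .
$$
The spin-connection term is a total derivative, since the torsion vanishes. The other terms vanish when the equations of (3) hold.

Conversely, $S$ evaluated on (2) equals $S_{\rm SM}$. Hence the eleven-dimensional equations imply the four-dimensional ones. This proves (A).

## V. The spectrum of the electroweak vacuum

### A. Linearized variables

Fix $H_0$ with $|H_0|^2=v^2/2$, and write $\bar G=\bar G(H_0)$. A general perturbation is
$$
\delta G_{\mu\nu}=h_{\mu\nu},\qquad\delta G_{\mu a}=\bar G_{ab}B^b_\mu,\qquad\delta G_{ab}=k_{ab}.
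$$
Define
$$
k_\mu=\partial_\mu k-\mathcal L_{B_\mu}\bar G,\qquad F_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu .
$$
For any other field, $F(\cdot)$ will denote its four-dimensional curl.

Square brackets denote linear differential operators on $K$. We write $\|\cdot\|_N$ for the Sobolev norm with $N$ derivatives on $K$. Constants $C$ depend only on the gauge couplings and are uniform for small $v$.

The linearized definitions of Sec. II C involve only the curvature components $R_{abcd}$ and $R_{\mu abc}$. By the Gauss and Codazzi equations, these depend only on $k$ and $k_\mu$, respectively. Thus the variations of $\sigma$, $n$, $J$ and the vertical splitting are operators of order at most two acting on $k$. The vertical vectors acquire a tilt $u^\mu_a\partial_\mu$, where $u_\mu=u[k_\mu]$ is of order one. Orthogonality then gives
$$
E_\mu=\partial_\mu-\tfrac12h_\mu^\nu\partial_\nu-B'^{\,a}_\mu\partial_a,\qquad B'_\mu=B_\mu+\bar G^{-1}u_\mu .
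$$
At linear order, $\Omega=F(B')$ and $\tau_\mu=-du_\mu$, where $d$ acts on $K$.

By Koszul's formula, $\delta\mathbf A_a$ and $\delta\mathbf H$ depend only on $k$, while $\delta\mathbf A(\partial_\mu)$ depends only on $B_\mu$ and $\partial_\mu k$. So $\Phi_\mu$ and $\mathbf D_\mu\mathbf H$ are linear in $B_\mu$ and $\partial_\mu k$. They vanish in the vacuum, and hence are invariant under $\delta B_\mu=\partial_\mu\xi$, $\delta k=\mathcal L_\xi\bar G$. They can therefore depend only on $k_\mu$. Altogether,
$$
\begin{gathered}
\Phi_0=\Phi_0[k],\qquad\Phi_\mu=\Phi_1[k_\mu],\qquad\mathbf D_\mu\mathbf H=\Psi[k_\mu],\\
\mathbf F_{\mu\nu}=\mathbf F[F_{\mu\nu}],\qquad\Phi_{\mu\nu}=-\Phi_1[\mathcal L_{F_{\mu\nu}}\bar G].
\end{gathered} \tag{15}
$$
Counting derivatives in (6), (7) and (9) shows that $\Phi_1$ and $\Psi$ have order at most four. Despite its appearance, (15) contains at most one four-dimensional derivative of $B_\mu$ or $k$.

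A coordinate change $\xi^\mu(x,y)$ adds a $\bar G$-gradient to $B_\mu$, a Hessian to $k_\mu$, and an exact form to $u_\mu$. The expressions (15) are unaffected. We use this freedom to impose
$$
\nabla^au_{a\mu}=0. \tag{16}
$$
The required parameter solves a Poisson equation on $K$ with no four-dimensional derivatives, so no field equation is lost.

### B. Three estimates

Since $K$ is simply connected, Hodge theory writes each one-form as
$$
\alpha=d\psi+\rho,\qquad \mathrm{div}\,\rho=0,\qquad\|\rho\|_{N+1}\le C\|d\alpha\|_N . \tag{17}
$$
Let $k^\chi$ be the variation of $\bar G(H)$ under $\delta H=\chi\in\mathbb C^2$.

**(i)** *Every $k$ has a decomposition, linear in $k$,*
$$
k=\mathcal L_\xi\bar G+k^\chi+r,\qquad\|r\|_6\le C\|\Phi_0[k]\|_5 . \tag{18}
$$

Apply (17) to $\delta\mathbf A_a$ in the gauge where the vacuum connection is zero. The exact part is an infinitesimal gauge transformation. Since the vacuum connection is flat, the $\mathfrak m$-part of its parameter acts as a diffeomorphism of $K$, up to a frame rotation. The $\mathfrak h$-part is a frame rotation.

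After removing these, $\delta\mathbf A_a=\rho_a$ is bounded in $\|\cdot\|_6$ by $\|\delta\mathbf F_{ab}\|_5$. The same bound holds for its $\mathfrak m$-part $\delta\theta$. Next,
$$
\partial_a\delta\mathbf H=\delta(\mathbf D_a\mathbf H)-\rho_aH_0 ,
$$
so $\delta\mathbf H$ is a constant $\chi$ plus a remainder bounded as in (18). By (5), $k$ is algebraic in $\delta\theta$ and $\delta\sigma=\mathrm{Re}(z^\dagger\delta\mathbf H)$. This proves (18).

**(ii)** *Every $k$ can also be written as*
$$
k=(\text{a Hessian})+k^{\chi}+r,\qquad\chi=\langle\Psi[k]\rangle,\qquad\|r\|_0\le C\|\Phi_1[k]\|_0 . \tag{19}
$$

Regard $k$ as a component of $k_\mu$. The vertical part of $\mathcal L_{E_\mu}G$ is $k_\mu-\mathcal L_{\bar G^{-1}u_\mu}\bar G$. By (5) and (8), it equals $2(E_\mu\sigma)e^{2\sigma}\gamma_4$ plus terms algebraic in $\mathbf F_{\mu a}$.

By (17), $u_\mu$ is exact up to a remainder bounded in $\|\cdot\|_1$ by $\|\tau_\mu\|_0$. Its exact part supplies the Hessian. Finally, $E_\mu\sigma=\mathrm{Re}(z^\dagger\mathbf D_\mu\mathbf H)$, and the nonconstant part of $\mathbf D_\mu\mathbf H$ is bounded by $\mathbf D_a\mathbf D_\mu\mathbf H$. This proves (19).

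**(iii)** *Let $F$ be a component of $F_{\mu\nu}$, and let $\Omega_0$ be the Killing field generated by $\langle\mathbf F[F]\rangle$. In the gauge (16),*
$$
\|\mathbf F[F]-\langle\mathbf F[F]\rangle\|_1+\|\Omega-\Omega_0\|_1+\|F(u)\|_1\le C\|\Phi_1[\mathcal L_F\bar G]\|_0 . \tag{20}
$$

By the Bianchi identity, $\Phi_{\mu\nu}$ contains $-\mathbf D_a\mathbf F_{\mu\nu}$. The Poincaré inequality then bounds the first term, and (8) bounds the second. The tensor $\Phi_{\mu\nu}$ also contains $-dF_{\mu\nu}(u)$, so (17) bounds the third.

### C. The gravitational terms

Put $b^\mu=2\omega_\nu{}^{\mu\nu}$, which at linear order is $\partial_\nu h^{\mu\nu}-\partial^\mu h$. The definition of curvature gives
$$
\mathbf R^{\mu\nu}{}_{\mu\nu}=E_\mu b^\mu+\Omega^a_{\mu\nu}\,\omega_a{}^{\mu\nu}+(\text{the usual four-dimensional quadratic terms}).
$$
The torsion conditions give
$$
\omega_{a\mu\nu}=\tfrac12F_{\mu\nu}(u_a),\qquad L_{a\mu\nu}=\tfrac12\partial_ah_{\mu\nu}+\partial_{(\mu}u_{|a|\nu)} .
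$$

Integrate $(1+X)E_\mu b^\mu$ by parts. The horizontal divergence of $E_\mu$ completes the quadratic Einstein Lagrangian $\mathcal L_E(h)$. What remains is $-j_\mu b^\mu$, where
$$
j_\mu=\partial_\mu\big(\delta X+\tfrac12\mathrm{tr}\,\delta\gamma\big)-\mathrm{div}\,B'_\mu .
$$
By (14), $\langle j_\mu\rangle=0$. Also, $F(j)=-\mathrm{div}\,\Omega$.

In the gauge (16), the $L^2$ terms contain no mixing of $h$ with $u$. The terms of (12) proportional to $M^2/2$ thus reduce to
$$
\mathcal L_{FP}(h)+\Big\langle-j_\mu b^\mu+\Omega^a\omega_a-\tfrac14\nabla^a\Omega^b(d\omega)_{ab}-\omega_a\omega^a\Big\rangle ,
$$
where contracted pairs $\mu\nu$ are suppressed and
$$
\mathcal L_{FP}(h)=\Big\langle\mathcal L_E(h)-\tfrac14\big(\partial_ah_{\mu\nu}\partial^ah^{\mu\nu}-\partial_ah\,\partial^ah\big)\Big\rangle .
$$

To remove the mixing with $j_\mu$, set
$$
h_{\mu\nu}=\tilde h_{\mu\nu}+\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu,\qquad\Delta\zeta_\mu=-j_\mu .
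$$
The equation for $\zeta_\mu$ is solvable because $\langle j_\mu\rangle=0$. The substitution is invertible because $j_\mu$ does not contain $h$.

The Einstein term is unchanged. The mass term produces
$$
\big\langle-\tilde b^\mu\Delta\zeta_\mu-\tfrac14|\nabla F(\zeta)|^2\big\rangle ,
$$
and the mixing term becomes
$$
\big\langle-j_\mu\tilde b^\mu+\tfrac12|\nabla F(\zeta)|^2\big\rangle .
$$
The terms with $\tilde b$ cancel. Moreover, $\nabla F(\zeta)$ is the gradient part $\Omega^L$ of $\Omega$. We are left with $\mathcal L_{FP}(\tilde h)+\mathcal C(F_{\mu\nu},F^{\mu\nu})$, where
$$
\mathcal C=\Big\langle\Omega^a\omega_a-\tfrac14\nabla^a\Omega^b(d\omega)_{ab}-\omega_a\omega^a+\tfrac14|\Omega^L|^2\Big\rangle .
$$

The Killing field $\Omega_0$ drops out of the first two terms by (13). It drops out of the last because it has zero divergence. Estimate (20) therefore gives
$$
|\mathcal C(F)|\le C\,\|\Phi_1[\mathcal L_F\bar G]\|_0^2 . \tag{21}
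$$

### D. Signs and masses

The complete quadratic Lagrangian is
$$
\mathcal L_2=\tfrac12M^2\mathcal L_{FP}(\tilde h)-\mathcal F(F_{\mu\nu},F^{\mu\nu})-\mathcal K(k_\mu,k^\mu)-\mathcal V(k), \tag{22}
$$
with the quadratic forms
$$
\begin{aligned}
\mathcal F(F)&=\tfrac14\|\mathbf F[F]\|_0^2+\beta\|\Phi_1[\mathcal L_F\bar G]\|_0^2-\tfrac12M^2\mathcal C(F),\\
\mathcal K(k)&=\|\Psi[k]\|_0^2+\beta\|\Phi_1[k]\|_1^2,\\
\mathcal V(k)&=4\lambda\|\mathrm{Re}\,H_0^\dagger\delta\mathbf H\|_0^2+\beta\|\Phi_0[k]\|_5^2 .
\end{aligned}
$$
Choose $\beta\ge C(1+M^2)$ so large that, by (21), the last term of $\mathcal F$ is at most half the second in absolute value. Then each form vanishes only on gauge directions:

- By (20) and $F=\Omega-\bar G^{-1}F(u)$, the form $\mathcal F$ is positive definite on vector fields modulo gradients.
- By (19), $\mathcal K(k)$ is bounded below by a positive multiple of the squared $L^2$ distance from $k$ to the Hessians.
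- By (18), $\mathcal V$ vanishes only on tensors $\mathcal L_\xi\bar G$. Indeed, if $\mathrm{Re}\,H_0^\dagger\chi=0$, then $k^\chi$ has this form with $\xi\in\mathfrak u(2)$.

Split $k=\mathcal L_\xi\bar G+k^\perp$ orthogonally with respect to $\mathcal K$, and absorb $\partial_\mu\xi$ into $B_\mu$. The last three terms of (22) become
$$
-\mathcal F(F_{\mu\nu},F^{\mu\nu})-\mathcal K(\mathcal L_{B_\mu}\bar G,\mathcal L_{B^\mu}\bar G)-\mathcal K(\partial_\mu k^\perp,\partial^\mu k^\perp)-\mathcal V(k^\perp). \tag{23}
$$
These are Maxwell–Proca and Klein–Gordon Lagrangians with positive kinetic forms and nonnegative mass forms. It remains to locate the masses.

*Spin 2.* The term $\mathcal L_{FP}$ has the Fierz–Pauli form. Its squared masses are the eigenvalues of $-\Delta$ on $(K,\gamma)$, as in Einstein gravity [17]. There is one massless graviton, and the other modes have $m^2\ge3$.

*Spin 1.* The squared masses are the stationary values of $\mathcal K(\mathcal L_B\bar G)/2\mathcal F(B)$. By (20) and (21),
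$$
\mathcal F(B)\le\tfrac14|\langle\mathbf F[B]\rangle|^2+C\beta\|\Phi_1[\mathcal L_B\bar G]\|_0^2,\qquad
\mathcal K(\mathcal L_B\bar G)\ge\beta\|\Phi_1[\mathcal L_B\bar G]\|_1^2 .
$$
The extra derivative in the second bound makes the spectrum discrete, by Rellich's theorem. On the subspace $\langle\mathbf F[B]\rangle=0$, which has codimension 12, the quotient is at least $1/(2C)$. By the min–max principle, at most twelve vectors lie below this bound.

*Spin 0.* The squared masses are the stationary values of $\mathcal V(k)/\mathcal K(k^\perp)$. In (18) we may take $\chi$ to be a real multiple of $H_0$, since its other components can be absorbed into $\xi$. On the subspace $\chi=0$, which has codimension one,
$$
\mathcal K(k^\perp)\le\mathcal K(r)\le C\beta\|r\|_5^2,\qquad\beta\|r\|_6^2\le C\,\mathcal V(k).
$$
The first bound uses the fact that $\Phi_1$ and $\Psi$ have order at most four. Again the spectrum is discrete, and at most one scalar lies below a positive bound independent of $v$, $\lambda$, $M$ and $\beta$.

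By (A), the linearized solutions of (3) solve the eleven-dimensional linearized equations. They supply twelve vectors and one scalar: the gluons, the photon, and the particles with masses (4). For small $v$ these lie below the bounds just found, so they exhaust the light spectrum. This proves (B).

## VI. Discussion

The whole boson sector of the SM, together with gravity, can be contained exactly in a theory of one metric, in the smallest dimension allowed by the Kaluza–Klein mechanism. The electroweak vacuum is an exact solution and is linearly stable against every mode. There are no additional light scalars or vectors.

The agreement with the SM is nonlinear and has no classical corrections in powers of $\ell$. It includes the Higgs self-couplings and all solutions with small fields, also those on which $H$ vanishes somewhere. The deviations from the SM found in [1,2] are therefore not a necessary consequence of a metric origin of the Higgs field.

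The result is an explicit existence theorem, and it has three limitations.

- The action (12) is built to reproduce (3). It does not predict the couplings or explain the smallness of $v\ell$ and of the cosmological constant.
- The action is nonpolynomial, contains higher derivatives, and is specified only near the reference curvature. Absence of ghosts has been proved about the vacuum. The number of degrees of freedom and the well-posedness of the equations on general backgrounds remain open.
- The analysis is classical and contains no fermions.

It would be of interest to know whether a much simpler metric action can have properties (A) and (B). Section II B shows that it cannot be a function of the scalar curvature alone.

## References

1. S. V. Bolokhov, K. A. Bronnikov and S. G. Rubin, Phys. Rev. D **84**, 044015 (2011), arXiv:1011.2828.
2. A. V. Grobov and S. G. Rubin, *Higgs-like field and extra dimensions*, arXiv:1312.1140.
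3. J. Baptista, *Higher-dimensional routes to the Standard Model bosons*, arXiv:2105.02899.
4. J. Baptista, *Internal symmetries in Kaluza-Klein models*, arXiv:2306.01049.
5. J. Baptista, *Kaluza-Klein vacua with $(SU(3)\times SU(2)\times U(1))/\mathbb Z_6$ isometries*, arXiv:2612.39827.
6. K. Ohashi, *Ghost-free stable Minkowski vacua in Lovelock compactifications on irreducible symmetric spaces*, arXiv:2601.09256.
7. M. J. Duff, B. E. W. Nilsson, C. N. Pope and N. P. Warner, Phys. Lett. B **149**, 90 (1984).
8. M. Cvetič, G. W. Gibbons, H. Lü and C. N. Pope, *Consistent group and coset reductions of the bosonic string*, arXiv:hep-th/0306043.
9. A. Baguet, C. N. Pope and H. Samtleben, *Consistent Pauli reduction on group manifolds*, arXiv:1510.08926.
10. N. S. Manton, Nucl. Phys. B **158**, 141 (1979).
11. F. Hélein, arXiv:1809.03375 and arXiv:2201.01981.
12. E. Witten, Nucl. Phys. B **186**, 412 (1981).
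13. R. W. Sharpe, *Differential Geometry: Cartan's Generalization of Klein's Erlangen Program* (Springer, 1997).
14. T. N. Bailey, M. G. Eastwood and A. R. Gover, Rocky Mountain J. Math. **24**, 1191 (1994).
15. Y. Ne'eman and T. Regge, Phys. Lett. B **74**, 54 (1978).
16. S. Bochner, Bull. Amer. Math. Soc. **52**, 776 (1946).
17. K. Hinterbichler, J. Levin and C. Zukowski, *Kaluza-Klein towers on general manifolds*, arXiv:1310.6353.
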